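\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\providecommand{\C}{}\renewcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title[A surface group as Calabi--Yau monodromy]{A closed surface group as the thin monodromy group of a family of Calabi--Yau threefolds}
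\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct an integral variation of Hodge structure of type $(1,1,1,1)$ and of geometric origin over a compact curve whose monodromy is faithful, Anosov, and Zariski dense in $\Sp_4$. It comes from an explicit family of elliptic Calabi--Yau threefolds with canonical singularities, whose projective monodromy group is the cocompact triangle group $(3,3,6)$. We also show that this family gives the only symplectically rigid rational variation of this type with finite local monodromies.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}
A subgroup of $\Sp_4(\Z)$ is \emph{thin} if it is Zariski dense and of infinite index. It is usually hard to decide whether a given monodromy group is thin \cite{Sar}. Brav and Thomas \cite{BT} proved thinness for seven of the fourteen hypergeometric variations of Calabi--Yau type listed by Doran and Morgan \cite{DMo}. Filip \cite{Fil} found a Hodge-theoretic reason. A variation of weight $3$ with Hodge numbers $(1,1,1,1)$ over a hyperbolic curve $B$ satisfies his \emph{assumption A} if the middle Kodaira--Spencer map
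\[
\mathcal V^{2,1}\longrightarrow \mathcal V^{1,2}\otimes\Omega^1_B
\]
is an isomorphism, with logarithmic poles allowed at the cusps. The monodromy is then Anosov relative to the cusps, and the Lyapunov exponents attain the bound of Eskin, Kontsevich, M\"oller, and Zorich \cite{EKMZ}.

The examples in \cite{BT,FF,Fil} are hypergeometric. One of their local monodromies is a transvection, so the base has a cusp and the monodromy group is virtually free. It is natural to ask whether there is an integral, Zariski dense example over a \emph{compact} curve. Real variations with assumption A over compact curves are easy to obtain from Higgs bundles, but that method says nothing about integrality. Zariski dense closed surface subgroups of $\Sp_4(\Z)$ are known to exist in the Hitchin component \cite{LT}, but they are not constructed as monodromy groups. To our knowledge, no example has been known that has both the integral structure and the Hodge structure.

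A family giving such an example must have finite monodromy at every degeneration. This is much stronger than having no point of maximal unipotent monodromy, as in \cite{Roh,CvS}, or having no degeneration at infinite Weil--Petersson distance, as in the example recorded in \cite[\S 2.4.1]{Mon}. Even conifold points must be absent.

\subsection*{Results}
We answer the question affirmatively. Set
\[
a=4i(t^2-1),\qquad q=2s^2+(t+1)(t-1+i)^2 .
\]
For $z\in\C\setminus\{\pm1\}$, consider the threefold
\begin{equation}\label{eq:X}
y^2=(t-z)(s-t)\bigl(4x^3+27a(x+q)^2\bigr).
\end{equation}
It is birational to a Weierstrass fibration $X_z\to\P^2$, which is a Calabi--Yau threefold with canonical singularities. Let $\V$ be the summand of the third cohomology of a family of smooth models that is generated, under monodromy, by the holomorphic $3$-form. Let $\Gamma$ be its monodromy group.

\begin{theorem}\label{thm:A}
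The variation $\V$ is integral and has Hodge numbers $(1,1,1,1)$. Its local monodromies have finite order and are given in Table~\ref{tab:main}. The monodromy representation induces an isomorphism
\[
\Delta(3,3,6)\xrightarrow{\ \sim\ }\Gamma/\{\pm1\}
\]
from the cocompact triangle group. The group $\Gamma$ is Zariski dense in $\Sp_4$ and contains no unipotent element other than $1$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{clcc}
\toprule
$z$ & Eigenvalues & Order modulo $\pm1$ & $(\alpha,\beta)$\\
\midrule
$\pm1$ & $1,\ 1,\ \zeta_3,\ \zeta_3^2$ & $3$ & $(1/3,\,1/3)$\\
$\infty$ & $\zeta_{12},\ \zeta_{12}^5,\ \zeta_{12}^7,\ \zeta_{12}^{11}$ & $6$ & $(1/3,\,1/6)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The local invariants of $\V$. The numbers $\alpha,\beta$ are defined in Section~\ref{sub:exp}.}
\label{tab:main}
\end{table}

\begin{theorem}\label{thm:B}
There is a smooth projective curve $B$ of genus at least $2$ and a principally polarized $\Z$-variation of Hodge structure of type $(1,1,1,1)$ on $B$ that is of geometric origin and satisfies assumption A. Its monodromy
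\[
\pi_1(B)\longrightarrow\Sp_4(\Z)
\]
is injective and projective Anosov, with thin image. Its Toledo invariant is $0$, and its two non-negative Lyapunov exponents add up to $1$.
\end{theorem}

In the main text, Theorem~\ref{thm:A} consists of Propositions~\ref{prop:V}, \ref{prop:gaps} and Theorem~\ref{thm:group}, and Theorem~\ref{thm:B} is proved in Section~\ref{sub:proofB}.

An absolutely irreducible symplectic local system of rank $4$ on an open subset of $\P^1$ is \emph{symplectically rigid} if the conjugacy classes of its local monodromies in $\Sp_4(\C)$ have dimensions adding up to $20$. The symplectic hypergeometric systems of rank $4$ are examples. Bogner and Reiter \cite{BR} classified such local systems over $\C$ and showed how to build them by tensor operations and middle convolution. The complex local system underlying $\V$ belongs to their classification. Rationality and the Hodge numbers single it out.

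\begin{theorem}\label{thm:C}
Up to an automorphism of $\P^1$ and a quadratic twist, $\V$ is the only symplectically rigid polarized $\Q$-variation of Hodge structure of type $(1,1,1,1)$ with finite local monodromies.
\end{theorem}

\subsection*{Strategy of the proof}
We start from a family of elliptic K3 surfaces over the $t$-line whose transcendental local system has rank $4$ and only three singular points. At each of the three, the limit is a K3 surface with an isotrivial elliptic fibration of $j$-invariant $0$, and the monodromy is finite. The threefold \eqref{eq:X} is the quadratic twist of this family by $t-z$. Such twists realize Katz's middle convolution \cite{Katz}, and Doran and Malmendier \cite{DMa} used them to build Calabi--Yau families with maximal unipotent monodromy. Here the K3 family is chosen so that $-1$ is never a local eigenvalue. As a result, no unipotent monodromy appears when $z$ meets a singular point.

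We verify assumption A without computing any periods. Griffiths positivity bounds the number of zeros of the Kodaira--Spencer maps, and for our local monodromies the bound leaves one possibility. The Anosov property then follows from Filip's theorem. The same bound reduces Theorem~\ref{thm:C} to a few norm equations in $\Q(\zeta_3)$.

\subsection*{About the monodromy group}
In a suitable basis, $\Gamma$ is generated by
\begin{equation}\label{eq:matrices}
\begin{pmatrix}0&-1&0&-2\\1&-1&1&-3\\0&0&1&0\\0&0&0&1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1&0&0&0\\0&1&0&0\\-4&0&0&-1\\2&-2&1&-1\end{pmatrix}.
\end{equation}
A subgroup of finite index preserves a self-dual lattice, but $\Gamma$ itself does not. So $\V$ cannot be the whole third cohomology of a family of smooth projective threefolds. We do not decide whether a non-rigid \emph{smooth} projective Calabi--Yau threefold can have only degenerations of finite monodromy. Corollary~\ref{cor:smooth} excludes this when $h^{2,1}=1$ and the monodromy is symplectically rigid.

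\subsection*{Organization}
Section~\ref{sec:vhs} contains the Hodge-theoretic tools. We construct the K3 surfaces in Section~\ref{sec:k3} and the threefolds in Section~\ref{sec:cy}. In Section~\ref{sec:group} we finish the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}, and in Section~\ref{sec:rigid} we prove Theorem~\ref{thm:C}.

\subsection*{Conventions}
All varieties are complex. We write $\e(x)=\exp(2\pi ix)$ and $\zeta_n=\e(1/n)$, and $\Phi_n$ is the $n$-th cyclotomic polynomial. Local systems have coefficients in $\Q$ unless stated otherwise. For a function $f$, we write $\chi_f$ for the rank one local system spanned by $\sqrt f$. The symbol $j_*$ denotes the direct image across the punctures of a curve. A variation is \emph{of geometric origin} if, over a dense open set, it is a direct summand of the cohomology of a smooth projective family. Hyperbolic metrics have curvature $-1$.

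\section{Variations of Hodge structure of type \texorpdfstring{$(1,1,1,1)$}{(1,1,1,1)}}\label{sec:vhs}

\subsection{Assumption A}
Consider a polarized real variation of weight $3$ and type $(1,1,1,1)$ on a curve $B$. Let $L_k=\mathcal V^{k,3-k}$, so that $L_{3-k}\simeq L_k^{-1}$, and let
\[
\sigma_k\colon L_k\to L_{k-1}\otimes K_B
\]
be the Kodaira--Spencer maps. We need the compact case of the first two theorems in the introduction of \cite{Fil}.

\begin{theorem}[Filip]\label{thm:filip}
Suppose that $B$ is compact of genus at least $2$ and that $\sigma_2$ is an isomorphism. Let $\rho$ be the monodromy representation, and fix a point $o$ in the universal cover of $B$.
\begin{enumerate}
\item There are $\epsilon,C>0$ such that, for all $\gamma\in\pi_1(B)$, the two largest singular values $s_1\ge s_2$ of $\rho(\gamma)$ satisfy
\[
\log(s_1/s_2)\ge\epsilon\cdot\operatorname{dist}(o,\gamma o)-C.
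\]
\item The two non-negative Lyapunov exponents over the geodesic flow add up to $(\deg L_3+\deg L_2)/\deg K_B$.
\end{enumerate}
\end{theorem}

Property (1) is equivalent to $\rho$ being \emph{projective Anosov} \cite{BPS}. Applied to the powers of an element $\gamma\ne1$, it shows that $\rho(\gamma)$ is \emph{proximal}: exactly one eigenvalue, counted with multiplicity, has maximal modulus.

\subsection{Local exponents}\label{sub:exp}
Let $\W$ be a polarized $\Q$-variation of type $(1,1,1,1)$ on a Zariski open subset of $\P^1$. Assume that it is absolutely irreducible and that the local monodromy $g_p$ has finite order for every $p\in\P^1$. Neither $\sigma_3$ nor $\sigma_2$ vanishes identically, since otherwise $F^3$ or $F^2$ would be flat.

By Selberg's lemma, there is a finite Galois cover $Y\to\P^1$ on which all local monodromies become trivial. The pull-back of $\W$ extends to a variation on all of $Y$ \cite{Gri}, and the Galois group acts on it. Set $\ell_k=\deg_Y L_k/\deg(Y/\P^1)$. Suppose that a point of $Y$ over $p$ has ramification index $N_p$, and that $\sigma_3$ and $\sigma_2$ vanish there to orders $m_3$ and $m_2$. Define
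\[
\alpha_p=\frac{m_3+1}{N_p},\qquad \beta_p=\frac{m_2+1}{N_p}.
\]
These positive numbers do not depend on $Y$ and are unchanged by quadratic twists. They equal $1$ for almost all $p$. We also set
\[
\theta_p=\frac{1-\beta_p}{2},\qquad \theta'_p=\theta_p-\alpha_p,\qquad w_p=2-\alpha_p-\beta_p=1+\theta_p+\theta'_p .
\]
Note that $1/2>\theta_p>\theta'_p$.

\begin{proposition}\label{prop:exp}
We have
\begin{equation}\label{eq:degrees}
2\ell_2=\sum_p(1-\beta_p)-2,\qquad \ell_3-\ell_2=\sum_p(1-\alpha_p)-2,
\end{equation}
and
\begin{equation}\label{eq:four}
\sum_p w_p>4 .
\end{equation}
After a quadratic twist of $\W$, the eigenvalues of $g_p$ are $\e(\pm\theta_p),\e(\pm\theta'_p)$ for every $p\in\P^1$.
\end{proposition}
\begin{proof}
Divide all degrees by $\deg(Y/\P^1)$. Then $K_Y$ has degree $\sum(1-1/N_p)-2$, and the zero divisors of $\sigma_2$ and $\sigma_3$ have degrees $\sum(\beta_p-1/N_p)$ and $\sum(\alpha_p-1/N_p)$. This gives \eqref{eq:degrees}, and hence $\sum w_p=4+\ell_3+\ell_2$. By the curvature formula of Griffiths \cite{Gri}, $\det F^2$ is semipositive, and it is strictly positive wherever $\sigma_2\neq0$. So $\ell_3+\ell_2>0$, which is \eqref{eq:four}.

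At a point over $p$, take the generator of the stabilizer that acts on the tangent line by $\e(1/N_p)$. Let $\lambda_k(p)$ be its eigenvalue on the fiber of $L_k$. The eigenvalues of $g_p$ are $\lambda_2(p)^{\pm1}$ and $\lambda_3(p)^{\pm1}$. The leading coefficient of $\sigma_k$ is an invariant vector in the fiber of $L_k^{-1}\otimes L_{k-1}\otimes K_Y^{m_k+1}$. Therefore
\[
\lambda_2(p)^2=\e(-\beta_p),\qquad \lambda_3(p)=\lambda_2(p)\,\e(-\alpha_p).
\]
So $\lambda_2(p)=\eta_p\e(\theta_p)$ and $\lambda_3(p)=\eta_p\e(\theta'_p)$ for a sign $\eta_p$, which is $+1$ for almost all $p$.

The bundle $L_2$ has a non-zero invariant rational section. If the section has order $m$ over $p$, then $\lambda_2(p)=\e(m/N_p)$. Hence $\prod\lambda_2(p)=\e(\ell_2)$. On the other hand, $\sum\theta_p=\ell_2+1$ by \eqref{eq:degrees}. It follows that $\prod\eta_p=1$, so there is a quadratic character with local monodromies $\eta_p$. We twist by it.
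\end{proof}

We call $\W$ \emph{normalized} once this twist has been made.

\begin{lemma}\label{lem:bounds}
Suppose that $\W$ is normalized.
\begin{enumerate}
\item If $g_p$ is scalar, then either $w_p\le-1$, or $w_p=0$, $\alpha_p=\beta_p=1$, and $g_p=1$.
\item If $g_p$ has eigenvalues $1,1,-1,-1$, then $w_p\le1/2$.
\item If $g_p$ has a repeated eigenvalue and $w_p>1$, then $\theta'_p=0$ and $\theta_p\in\{1/3,1/4,1/6\}$. In particular, $w_p\le4/3$.
\item If $g_p$ has distinct eigenvalues, then its characteristic polynomial $P$ appears in Table~\ref{tab:P}, and $w_p\le1+\Theta(P)\le8/5$.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{lccccccc}
\toprule
$P$ & $\Phi_5$ & $\Phi_8$ & $\Phi_{10}$ & $\Phi_{12}$ & $\Phi_3\Phi_4$ & $\Phi_3\Phi_6$ & $\Phi_4\Phi_6$\\
\midrule
$\Theta(P)$ & $3/5$ & $1/2$ & $2/5$ & $1/2$ & $7/12$ & $1/2$ & $5/12$\\
$P(1)$ & $5$ & $2$ & $1$ & $1$ & $6$ & $3$ & $2$\\
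\bottomrule
\end{tabular}
\medskip
\caption{Here $\Theta(P)$ is the sum of the two $\vartheta\in(0,1/2)$ with $P(\e(\vartheta))=0$.}
\label{tab:P}
\end{table}

\begin{proof}
In (1), $\alpha_p$ and $\beta_p$ are positive integers. In (2), $\theta_p$ and $\theta'_p$ lie in $\frac12\Z$, so $\theta_p\le0$ and $\theta'_p\le-1/2$. In (3), $w_p>1$ gives $1/2>\theta_p>|\theta'_p|$. So an eigenvalue can be repeated only if $\theta'_p=0$, and then $2\cos2\pi\theta_p$ is an integer. In (4), $\pm1$ are not eigenvalues, because they occur with even multiplicity in a symplectic matrix. This leaves the polynomials in the table. Finally, a real number less than $1/2$ and congruent to $\pm\vartheta$ modulo $\Z$, with $\vartheta\in(0,1/2)$, is at most $\vartheta$.
\end{proof}

\subsection{Middle convolution}
Let $\Sigma\subset\C$ be finite and let $\TT$ be a local system on $\C\setminus\Sigma$. Its middle convolution with the quadratic character is the local system on $\C\setminus\Sigma$ with fibers
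\[
\MC(\TT)_z=H^1\bigl(\P^1,\,j_*(\TT\otimes\chi_{t-z})\bigr).
\]
We use the following special case of \cite[2.8.5, 2.9.8, 3.3.6]{Katz}. See also \cite{DR}.

\begin{theorem}[Katz]\label{thm:katz}
Suppose that $\TT$ is absolutely irreducible of rank $r\ge2$. Suppose that its local monodromies $h_p$, for $p\in\Sigma\cup\{\infty\}$, are semisimple and do not have the eigenvalue $-1$, and that $\sum_{p\in\Sigma}\rk(h_p-1)=r$. Then $\MC(\TT)$ is absolutely irreducible of rank $r$. Its local monodromy at $\infty$ is conjugate to $-h_\infty$. At $p\in\Sigma$ it is semisimple, and it is obtained from $h_p$ by changing the sign of every eigenvalue other than $1$.
\end{theorem}

If $\TT$ is a polarized variation of weight $k$, then $\MC(\TT)$ is a polarized variation of weight $k+1$ \cite{Zuc,Sai}. If $\TT$ has an invariant lattice, then so does $\MC(\TT)$, namely the image of the integral cohomology with compact supports of the punctured line.

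\section{A family of elliptic K3 surfaces}\label{sec:k3}

\subsection{The construction}
Consider the elliptic curve
\[
E_u\colon\quad \eta^2=4\xi^3+27(\xi+u)^2
\]
over the $u$-line. The cubic has discriminant $2^43^9u^3(1-u)$. The singular fibers are of type $I_3$, $I_1$, and $IV^*$, at $u=0$, $1$, and $\infty$. Let $\EE$ be the local system with fibers $H^1(E_u,\Q)$. Its local monodromies are non-trivial unipotent at $0$ and $1$, and the eigenvalues at $\infty$ are $\zeta_3^{\pm1}$.

For $(a,b,c)\in\C^3$ with $a\ne0$, set $q=2s^2+b$ and consider the elliptic surface
\begin{equation}\label{eq:S}
y^2=(s-c)\bigl(4x^3+27a(x+q)^2\bigr)
\end{equation}
over the $s$-line. The substitution $x=a\xi$ shows that it is the quadratic twist by $a(s-c)$ of the pull-back of $E_u$ along $u=q/a$. With $h=s-c$, $x_1=hx$, and $y_1=hy$, it takes the Weierstrass form
\begin{equation}\label{eq:W}
y_1^2=4x_1^3+27ah(x_1+hq)^2 .
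\end{equation}
Assume that
\begin{equation}\label{eq:disc}
b\,(b-a)\,(2c^2+b)\,(2c^2+b-a)\ne0 .
\end{equation}
Then there are two fibers $I_3$, two fibers $I_1$, a fiber $I_0^*$ at $s=c$, and a fiber $II^*$ at $s=\infty$. So the minimal resolution $S$ is a K3 surface, with $2$-form $\omega=dx\wedge ds/y$. The zero section and the fiber components span a subspace of $H^2(S,\Q)$ of dimension $18$. Its orthogonal complement $T$ has Hodge numbers $(1,2,1)$. The Leray spectral sequence, followed by push-forward to the $u$-line, gives
\begin{equation}\label{eq:T}
T=H^1\bigl(\P^1,\,j_*(\EE\otimes u_*\chi_{a(s-c)})\bigr).
\end{equation}

We restrict to the curve
\[
a=4i(t^2-1),\qquad b=(t+1)(t-1+i)^2,\qquad c=t .
\]
It is tangent to each of the four divisors in \eqref{eq:disc}, because
\begin{equation}\label{eq:tangent}
\begin{aligned}
b&=(t+1)(t-1+i)^2, &\qquad 2c^2+b&=(t-1)(t+1+i)^2,\\
b-a&=(t+1)(t-1-i)^2, &\qquad 2c^2+b-a&=(t-1)(t+1-i)^2 .
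\end{aligned}
\end{equation}
We get K3 surfaces $S_t$ with $2$-forms $\omega_t$ for $t\notin\{\pm1,\ \pm1\pm i\}$. The spaces $T$ form an integral polarized variation $\TT$ of weight $2$. Let $h_p$ be its local monodromies.

We use the fact that a family of surfaces with rational double points over a disc has a simultaneous resolution after a finite base change \cite{Art}. For K3 surfaces, this implies that the monodromy is finite and that the class of a generator of the relative dualizing sheaf has a limit of positive Hodge norm.

\subsection{The local monodromies}

\begin{lemma}\label{lem:apparent}
At the four points $t=\pm1\pm i$, the monodromy of $\TT$ is trivial and $\|\omega_t\|$ has a finite non-zero limit.
\end{lemma}
\begin{proof}
At such a point, $ac\ne0$ and exactly one factor of \eqref{eq:disc} vanishes. Two singular fibers merge into a fiber of type $I_6$, $I_2$, $I_3^*$, or $I_1^*$. So the Weierstrass model $W_0$ still has rational double points, which gives the claim about the norm.

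Consider the three-parameter family of Weierstrass models near $W_0$, and let $W$ be a general member. We have $b_2(W_0)=5$ and $b_2(W)=6$. Both surfaces are rational homology manifolds, and the specialization map $H^2(W_0,\Q)\to H^2(W,\Q)$ respects the intersection forms. Its image is therefore a non-degenerate hyperplane. The meridian of the smooth divisor \eqref{eq:disc} acts by an isometry that fixes this hyperplane pointwise, so its square is trivial. By \eqref{eq:tangent}, a small loop in the $t$-line is twice the meridian.
\end{proof}

At $p=\pm1$ use the local coordinate $r=t\mp1$, and at $p=\infty$ use $r=1/t$. Set
\[
\nu_{1}=\nu_{-1}=-\tfrac16,\qquad \nu_\infty=\tfrac7{12}.
\]

\begin{lemma}\label{lem:limits}
For $p\in\{\pm1,\infty\}$, the monodromy $h_p$ has finite order. In a multivalued flat frame we have $[\omega_t]=r^{\nu_p}(v_p+o(1))$ with $(v_p\cdot\overline v_p)>0$.
\end{lemma}
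\begin{proof}
Fractional powers below are taken after a finite base change. Near $t=\pm1$, substitute $x=a^{1/3}X$ and $y=a^{1/2}Y$. Then \eqref{eq:S} becomes
\[
Y^2=(s-t)\bigl(4X^3+27(a^{1/3}X+q)^2\bigr),\qquad \omega_t=a^{-1/6}\,\frac{dX\wedge ds}{Y}.
\]
Near $t=\infty$, substitute $x=a^{1/3}t^2X$ and $y=a^{1/2}t^{15/4}Y$, and replace $s$ by $t^{3/2}s$. Then \eqref{eq:S} becomes
\[
Y^2=(s-t^{-1/2})\bigl(4X^3+27(a^{1/3}t^{-1}X+2s^2+bt^{-3})^2\bigr),\qquad \omega_t=a^{-1/6}t^{-1/4}\,\frac{dX\wedge ds}{Y}.
\]
In each case the coefficients have limits. The limit surface has Weierstrass form $y_1^2=4x_1^3+f(s)$, where
\[
f=108\,s^4(s+1)^3,\qquad f=108\,(s-1)^5(s+1)^2,\qquad f=27\,s^3(2s^2+1)^2
\]
for $p=-1$, $1$, and $\infty$, respectively. As a section of $\mathcal O_{\P^1}(12)$, each $f$ has zeros of multiplicity at most $5$. So the limit is a K3 surface with rational double points, and $dX\wedge ds/Y$ generates the relative dualizing sheaf. The lemma follows from simultaneous resolution.
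\end{proof}

We let $h_p$ act by analytic continuation of the period vector. With this convention, Lemma~\ref{lem:limits} gives
\begin{equation}\label{eq:eigen}
h_pv_p=\e(\nu_p)\,v_p .
\end{equation}

\begin{lemma}\label{lem:plane}
Each of $h_1$ and $h_{-1}$ fixes a plane pointwise.
\end{lemma}
\begin{proof}
Set
\[
u_-(t)=\frac ba=\frac{(t-1+i)^2}{4i(t-1)},\qquad u_+(t)=\frac{2t^2+b}{a}=\frac{(t+1+i)^2}{4i(t+1)} .
\]
The function $u_\pm$ is holomorphic at $t=\pm1$, with value $(4\mp3i)/8$. Let $D=\{|u|<2\}$. We claim that for $u\in D$ and $t$ in a small punctured disc around $\pm1$, the local system $u_*\chi_{a(s-t)}$ has $\chi_{u-u_\pm(t)}$ as a direct summand. Both are regarded as local systems in the two variables $(t,u)$.

The double cover of the $u$-line is $2s^2=au-b$. Near $t=-1$, the function $s$ is uniformly small over $D$, so $s-t$ has a holomorphic square root. Hence
\[
u_*\chi_{a(s-t)}=\chi_a\oplus\chi_{a(au-b)}=\chi_a\oplus\chi_{u-u_-(t)} .
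\]
Near $t=1$, we have $au-b\to2$ uniformly, so the cover splits over $D$ into two sheets, with $s$ close to $1$ and to $-1$. On the first sheet,
\[
a(s-t)=\frac{a^2\,(u-u_+(t))}{2(s+t)},
\]
and $s+t$ has a holomorphic square root. This proves the claim.

Let $\GG_t=j_*(\EE\otimes\chi_{u-u_\pm(t)})$ on $D$. Its stalks at $0$, $1$, and $u_\pm(t)$ have dimensions $1$, $1$, and $0$. So $H^0(D,\GG_t)=H^2(D,\GG_t)=0$, and the Euler characteristic gives $\dim H^1(D,\GG_t)=2$. The monodromy along $\partial D$ has eigenvalues $-\zeta_3^{\pm1}\neq1$, so $H^1_c(D,\GG_t)\to H^1(D,\GG_t)$ is an isomorphism. By the claim and \eqref{eq:T}, this map factors through $\TT_t$. Thus the spaces $H^1_c(D,\GG_t)$ form a local subsystem of $\TT$ of rank $2$ on the punctured disc. The points $0$, $1$, $u_\pm(t)$ stay distinct at $t=\pm1$, so this subsystem extends over the whole disc and is constant.
\end{proof}

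\begin{proposition}\label{prop:T}
The variation $\TT$ extends to $\C\setminus\{\pm1\}$ and is absolutely irreducible. The monodromies $h_{\pm1}$ have eigenvalues $1,1,\zeta_6,\zeta_6^{-1}$, and $h_\infty$ has characteristic polynomial $\Phi_{12}$.
\end{proposition}
\begin{proof}
The variation extends by Lemma~\ref{lem:apparent}. The eigenvalues are determined by \eqref{eq:eigen}, Lemma~\ref{lem:plane}, and the rationality of $h_p$.

Since $\Phi_{12}$ is irreducible, $\TT$ is irreducible over $\Q$, and its endomorphism algebra is a subfield $F$ of $\Q[h_\infty]$. We must show that $F=\Q$. The field $F$ acts on the plane $\im(h_1-1)$ and commutes there with an element of order $6$. So $F=\Q$ or $F\simeq\Q(\zeta_3)$. Suppose the latter.

By the theorem of the fixed part \cite{Sch}, the Hodge components of an element of $F\otimes\C$ lie in $F\otimes\C$. Those not of type $(0,0)$ are nilpotent, hence zero. So $\TT^{2,0}$ lies in one of the two eigensystems of $F$, say $\TT'$, and so do the vectors $v_p$. The fixed plane of $h_{\pm1}$ is an $F$-line, so the eigenvalues of $h_{\pm1}$ on $\TT'$ are $\e(-1/6)$ and $1$. The eigenvalues of $h_\infty$ on $\TT'$ are conjugate over $\Q(\zeta_3)$, so they are $\pm\e(7/12)$. The product of the three determinants is then
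\[
\e(-1/6)^2\cdot\bigl(-\e(7/6)\bigr)=\e(1/3).
\]
But this product must be $1$.
\end{proof}

\section{A family of Calabi--Yau threefolds}\label{sec:cy}

We now define $\V=\MC(\TT)$, a local system on $\C\setminus\{\pm1\}$. Proposition~\ref{prop:geom} shows that this agrees with the description in the introduction.

\begin{proposition}\label{prop:V}
The variation $\V$ is integral, polarized, absolutely irreducible, and of type $(1,1,1,1)$. Its local monodromies are semisimple, with the eigenvalues in Table~\ref{tab:main}.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:T}, Theorem~\ref{thm:katz} applies with $r=4$. It gives everything except the Hodge numbers. Since $\V$ is effective of weight $3$ and rank $4$, it remains to show that $h^{3,0}=1$.

By \cite{Zuc}, $\V_z^{3,0}$ is the space of square-integrable holomorphic $1$-forms on the punctured $t$-line with values in $\TT^{2,0}\otimes\chi_{t-z}$. Such a form can be written as $f(t)\,\Omega$, where
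\[
\Omega=\frac{\omega_t\wedge dt}{\sqrt{t-z}} .
\]
By Lemmas~\ref{lem:apparent} and~\ref{lem:limits}, the density $\|\omega_t\|^2|t-z|^{-1}$ is comparable to $|t\mp1|^{-1/3}$ near $\pm1$, to $|t-z|^{-1}$ near $z$, and to $|t|^{-13/6}$ near $\infty$. Near every other point it is comparable to $1$. So $\Omega$ is square-integrable. If $f\Omega$ is square-integrable, then $f$ is entire by the estimates at finite points, and constant by the estimate at $\infty$.
\end{proof}

The threefold \eqref{eq:X} is birational to the one given by \eqref{eq:W} with $h=(t-z)(s-t)$. The coefficients of $x_1^2$, $x_1$, and $1$ in that equation have degrees $4$, $9$, and $14$ in $(s,t)$. We regard them as sections of $\mathcal O(6)$, $\mathcal O(12)$, and $\mathcal O(18)$ on $\P^2$, and let $\pi\colon X_z\to\P^2$ be the resulting Weierstrass fibration.

\begin{proposition}\label{prop:geom}
For $z\ne\pm1$, the projective threefold $X_z$ has canonical singularities, trivial dualizing sheaf, and $H^1(\mathcal O)=H^2(\mathcal O)=0$. Over a dense open subset $Z$ of the $z$-line, there is a smooth projective family $f\colon\mathcal X\to Z$ with fibers birational to the $X_z$ such that $\V|_Z$ is a direct summand of $R^3f_*\Q$ containing the holomorphic $3$-form.
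\end{proposition}
\begin{proof}
The threefold $X_z$ is a hypersurface in a $\P^2$-bundle. Its generic fiber is smooth and all its fibers are reduced, so it is normal. By adjunction, its dualizing sheaf is generated by $dx_1\wedge ds\wedge dt/y_1=\Omega$. The vanishing follows from $\pi_*\mathcal O=\mathcal O$ and $R^1\pi_*\mathcal O=\mathcal O(-3)$. We have just seen that $\Omega$ is square-integrable, so it extends holomorphically to any resolution. This means that the singularities are canonical.

Over an open subset of the $(t,z)$-plane, \eqref{eq:X} defines a smooth family of K3 surfaces. It is the twist of the family $S_t$ by $t-z$ along the involution $y\mapsto-y$, which acts on $\TT$ by $-1$. So its second cohomology has $\TT\otimes\chi_{t-z}$ as a direct summand. Choose a smooth projective compactification of the total space that maps to $\P^1\times\P^1$, and let $\mathcal X$ be its restriction to a small enough $Z$. By the decomposition theorem \cite{Sai} for $\mathcal X\to\P^1\times Z$, the variation $\V|_Z$ is a direct summand of $R^3f_*\Q$. The fibers have geometric genus $1$, so this summand contains all of $H^{3,0}$.
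\end{proof}

\section{The monodromy group}\label{sec:group}

\subsection{Verification of assumption A}

\begin{proposition}\label{prop:gaps}
For $\V$, we have $(\alpha_p,\beta_p)=(1/3,1/3)$ at $p=\pm1$, $(1/3,1/6)$ at $p=\infty$, and $(1,1)$ at all other points. Moreover, $\ell_3=\ell_2=1/12$.
\end{proposition}
\begin{proof}
We may normalize $\V$, which changes each $g_p$ at most by a sign. By Lemma~\ref{lem:bounds}, we have $w_{\pm1}\le4/3$, $w_\infty\le3/2$, and $w_p\le0$ elsewhere. These bounds add up to $4+1/6$. By \eqref{eq:four}, each $w_p$ is less than $1/6$ below its bound.

At an ordinary point, Lemma~\ref{lem:bounds}(1) now gives $\alpha_p=\beta_p=1$. At $\pm1$, Lemma~\ref{lem:bounds}(3) gives $\theta'_p=0$, and then the eigenvalues force $\theta_p=1/3$. At $\infty$, we have $\theta_p+\theta'_p>1/3$, and both $\e(\theta_p)$ and $\e(\theta'_p)$ are primitive twelfth roots of unity. Since $1/2>\theta_p>\theta'_p$, this forces $(\theta_p,\theta'_p)=(5/12,1/12)$. The values of $\alpha_p$ and $\beta_p$ follow, and \eqref{eq:degrees} gives the degrees.
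\end{proof}

The group $\Gamma$ contains $g_\infty^6=-1$. The local monodromies have orders $3,3,6$ in $\Gamma/\{\pm1\}$, so we have a surjection
\[
\overline\rho\colon\Delta(3,3,6)\to\Gamma/\{\pm1\}.
\]
In a fiber of $\V$, choose a $\Gamma$-invariant lattice $\Lambda$ and any self-dual lattice $\Lambda'$. Let $\Gamma_n\subset\Gamma$ be the subgroup acting trivially on $\Lambda/n\Lambda$. Choose $n\ge3$ divisible enough that $\Gamma_n$ preserves $\Lambda'$. Then $\Gamma_n$ is torsion-free, and it is contained in $\Sp(\Lambda')\simeq\Sp_4(\Z)$.

Let $B\to\P^1$ be the Galois cover, with $B$ smooth and projective, that corresponds to the normal subgroup $\{\pm1\}\times\Gamma_n$ of $\Gamma$. Its ramification indices are exactly $3,3,6$. Hence $\pi_1(B)$ has finite index in $\Delta(3,3,6)$, and
\begin{equation}\label{eq:KB}
\deg K_B=\tfrac16\deg(B/\P^1)>0 .
\end{equation}
Twist the pull-back of $\V$ by the character $\{\pm1\}\times\Gamma_n\to\{\pm1\}$. The result has monodromy group $\Gamma_n$ and trivial local monodromies. So it extends to a principally polarized $\Z$-variation $\V_B$ on all of $B$.

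\begin{corollary}\label{cor:A}
The variation $\V_B$ satisfies assumption A.
\end{corollary}
\begin{proof}
At a point over $p$ with ramification index $N_p$, the map $\sigma_2$ vanishes to order $N_p\beta_p-1$. This is $0$ for every $p$ by Proposition~\ref{prop:gaps}.
\end{proof}

\subsection{Faithfulness and density}

\begin{theorem}\label{thm:group}
The map $\overline\rho$ is an isomorphism. Every element of $\Gamma$ has finite order or is proximal, and $\Gamma$ is Zariski dense in $\Sp_4$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:A} and Theorem~\ref{thm:filip}, every non-trivial element of $\pi_1(B)$ has proximal image. So $\ker\overline\rho$ meets $\pi_1(B)$ trivially. It is then a finite normal subgroup of a cocompact Fuchsian group, hence trivial. An element of $\Gamma$ of infinite order has a proximal power, so it is proximal.

Let $G$ be the Zariski closure of $\Gamma$ in $\Sp_4(\C)$. It is irreducible, so its identity component $G^0$ is reductive and $\Gamma$ permutes the isotypic components of $G^0$ transitively. There are $1$, $2$, or $4$ of them. There cannot be $4$, since $\Gamma$ is not virtually abelian. There cannot be $2$, since $\Gamma$ is generated by two elements of order $3$. So there is only one, and it has multiplicity one because $G^0$ contains proximal elements. Thus $G^0$ is irreducible.

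The connected irreducible subgroups of $\Sp_4(\C)$ are $\Sp_4(\C)$ and $\Sym^3\SL_2(\C)$, and the latter is its own normalizer. Its elements have eigenvalues $\mu^{\pm1},\mu^{\pm3}$, which cannot all be primitive twelfth roots of unity. So it does not contain $g_\infty$, and $G=\Sp_4(\C)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sub:proofB}
Take the variation $\V_B$. It is of geometric origin by Proposition~\ref{prop:geom}, since this property is preserved by pull-back and by quadratic twist. Its monodromy is injective and projective Anosov by Corollary~\ref{cor:A} and Theorem~\ref{thm:filip}. By Theorem~\ref{thm:group}, the image $\Gamma_n$ is Zariski dense and contains no non-trivial unipotent element. So it has infinite index in $\Sp_4(\Z)$.

The Weil operator is a complex structure compatible with the polarization, and one of its eigenbundles is $L_3\oplus L_1$. So the Toledo invariant is $\pm(\deg L_3-\deg L_2)$, which is $0$ by Proposition~\ref{prop:gaps}. By Theorem~\ref{thm:filip}(2) and \eqref{eq:KB}, the Lyapunov exponents add up to $(\frac1{12}+\frac1{12})/\frac16=1$. \qed

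\section{Symplectically rigid variations}\label{sec:rigid}

A semisimple conjugacy class in $\Sp_4(\C)$ has dimension $0$ if it is central, $4$ if its eigenvalues are $1,1,-1,-1$, and $8$ if its eigenvalues are distinct. All others have dimension $6$. For $\V$ the dimensions are $6,6,8$, so $\V$ is symplectically rigid.

In this section, $\W$ is any symplectically rigid polarized $\Q$-variation of type $(1,1,1,1)$ with finite local monodromies. We assume that it is normalized.

\subsection{The local monodromies}

\begin{lemma}\label{lem:three}
The variation $\W$ has exactly three singular points. Two local monodromies $g_1,g_2$ have eigenvalues $1,1,\e(\pm\theta_k)$ with $\theta_k\in\{1/3,1/4,1/6\}$, for $k=1,2$. The third has a characteristic polynomial $P$ from Table~\ref{tab:P}, and
\begin{equation}\label{eq:ineq}
\theta_1+\theta_2+\Theta(P)>1 .
\end{equation}
\end{lemma}
\begin{proof}
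By Lemma~\ref{lem:bounds}, a class of dimension $0$, $4$, $6$, or $8$ has $w_p$ at most $0$, $1/2$, $4/3$, or $8/5$, respectively. The partitions of $20$ into parts $4,6,8$ are
\[
(8,8,4),\quad(8,4,4,4),\quad(6,6,4,4),\quad(4,4,4,4,4),\quad(8,6,6).
\]
The first four give $\sum w_p<4$, contrary to \eqref{eq:four}. In the last one, both classes of dimension $6$ have $w_p>1$, because $8/5+4/3+1<4$. So Lemma~\ref{lem:bounds}(3) applies to them. No other point has $w_p\le-1$, because $8/5+8/3-1<4$. So all other local monodromies are trivial. Now \eqref{eq:ineq} follows from \eqref{eq:four}.
\end{proof}

\subsection{The monodromy representation}
Let $V$ be a fiber of $\W$, with symplectic form $\langle\,,\rangle$. Choose the loops so that $g_1g_2$ is the inverse of the third monodromy. It then has characteristic polynomial $P$.

The planes $V_k=\im(g_k-1)$ are non-degenerate. Their sum is invariant, so $V=V_1\oplus V_2$. Let $\pi_k$ be the orthogonal projection onto $V_k$ and let $R_k=g_k|_{V_k}$, so that
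\[
g_k=1+(R_k-1)\pi_k .
\]
Set $n_k=\det(R_k-1)=2-\tr R_k$. It equals $3,2,1$ for $\theta_k=1/3,1/4,1/6$. The maps $\phi=\pi_1|_{V_2}$ and $\psi=\pi_2|_{V_1}$ are adjoint. Since the $V_k$ are planes, $\phi\psi$ is a scalar $\kappa\in\Q$. In block form,
\[
g_1^{-1}-g_2=\begin{pmatrix}R_1^{-1}-1&0\\0&1-R_2\end{pmatrix}\begin{pmatrix}1&\phi\\\psi&1\end{pmatrix}.
\]
Taking the determinant of this matrix and the trace of $g_1g_2$, we get
\begin{equation}\label{eq:invariants}
P(1)=n_1n_2(1-\kappa)^2,\qquad \tr(g_1g_2)=4-n_1-n_2+\tau,
\end{equation}
where $\tau=\tr\bigl((R_1-1)\phi(R_2-1)\psi\bigr)$.

In particular, $n_1n_2P(1)$ is a square. We may assume that $\theta_1\ge\theta_2$. Together with \eqref{eq:ineq} and Table~\ref{tab:P}, this leaves three cases.
\begin{center}
\begin{tabular}{cccc}
\toprule
$P$ & $(\theta_1,\theta_2)$ & $\kappa$ & $\tau$\\
\midrule
$\Phi_3\Phi_4$ & $(1/3,1/4)$ & $0$ or $2$ & $0$\\
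$\Phi_{10}$ & $(1/3,1/3)$ & $2/3$ or $4/3$ & $3$\\
$\Phi_{12}$ & $(1/3,1/3)$ & $2/3$ or $4/3$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
Let $K=\Q(\zeta_3)$. Whenever $\theta_k=1/3$, we identify $V_k$ with $K$ so that $R_k$ is multiplication by $\zeta_3$. Every $\Q$-linear map $K\to K$ has the form $x\mapsto\mu x+\nu\overline x$, with trace $\mu+\overline\mu$ and determinant $|\mu|^2-|\nu|^2$. The numbers $-1$, $2$, and $5$ are not norms from $K$.

\subsubsection{The case $P=\Phi_3\Phi_4$}
Suppose that $\kappa=0$. Irreducibility gives $\phi\ne0$, so $\phi$ and $\psi$ have rank one. Let $x\in V_1$ and $y\in V_2$ span their images. Then $\tau$ is a non-zero multiple of $\langle x,R_1x\rangle\langle y,R_2y\rangle$. This is not zero, because $R_1$ and $R_2$ have no rational eigenvectors. That contradicts $\tau=0$.

Suppose that $\kappa=2$. Write $J=\phi R_2\phi^{-1}$ as $x\mapsto\mu x+\nu\overline x$. It has trace $0$ and determinant $1$, and $0=\tau=\kappa(\tr R_1J+3)$. The two trace conditions give $\mu=\sqrt{-3}$. Then $|\nu|^2=2$, which is impossible. So this case does not occur.

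\subsubsection{The cases $P=\Phi_{10}$ and $P=\Phi_{12}$}\label{sub:cases}
The form on $V_k=K$ is $d_k$ times the determinant in the basis $1,\zeta_3$, for some $d_k\in\Q^\times$. Set $d=d_1/d_2$ and write $\phi(y)=\mu y+\nu\overline y$. Then $\psi(x)=d(\overline\mu x-\nu\overline x)$. With $M=d|\mu|^2$ and $N=d|\nu|^2$, and using $(\zeta_3-1)^2=-3\zeta_3$, we find
\[
\kappa=M-N,\qquad \tau=3M-6N .
\]

For $P=\Phi_{10}$, the solutions are $(M,N)=(1/3,-1/3)$ and $(5/3,1/3)$. Then $|\mu/\nu|^2$ is $-1$ or $5$, which is impossible.

For $P=\Phi_{12}$, the solutions are $(M,N)=(2/3,0)$ and $(2,2/3)$. In the first, $\nu=0$, so $g_1$ and $g_2$ are $K$-linear, contrary to absolute irreducibility. In the second, $|\mu/\nu|^2=3$. Changing the identifications $V_k\simeq K$ replaces $(\mu,\nu)$ by $(\mu c_2/c_1,\ \nu\overline c_2/c_1)$ with $c_1,c_2\in K^\times$. By Hilbert's Theorem~90, we can arrange that $\mu=1$ and $\nu=(\zeta_3-1)^{-1}$. Then $d=2$, and
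\begin{equation}\label{eq:gens}
\begin{aligned}
g_1(x,y)&=\bigl(\zeta_3x+(\zeta_3-1)y+\overline y,\ y\bigr),\\
g_2(x,y)&=\bigl(x,\ \zeta_3y+2(\zeta_3-1)x-2\overline x\bigr).
\end{aligned}
\end{equation}
In the basis $1,\zeta_3$ of each copy of $K$, these are the matrices \eqref{eq:matrices}.

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:C}]
Move the three singular points to $-1,1,\infty$. We have shown that the monodromy of a normalized $\W$ is conjugate over $\Q$ to \eqref{eq:gens}. This applies to $\V$, which is normalized by Table~\ref{tab:main}. So $\W$ and $\V$ are isomorphic as local systems. An irreducible complex local system underlies at most one polarized variation, up to a shift of the Hodge indices \cite[Proposition~1.13]{Del}. The Hodge numbers fix the shift, so the isomorphism respects the Hodge filtrations.
\end{proof}

\subsection{Families of smooth threefolds}

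\begin{proposition}\label{prop:lattice}
The group $\Gamma$ does not preserve a lattice that is self-dual for any rational multiple of the symplectic form.
\end{proposition}
\begin{proof}
Suppose that $\Lambda$ is such a lattice, and set $\Lambda_2=\Lambda\otimes\Z_2$. Rescaling the form does not change the ratio $d=d_1/d_2=2$ of Section~\ref{sub:cases}. The projection $\pi_k=(2-g_k-g_k^2)/3$ preserves $\Lambda_2$. So $\pi_k\Lambda_2$ is an orthogonal summand of $\Lambda_2$, and it is self-dual. It is also stable under $\zeta_3$. Since $2$ is inert in $K$, it equals $2^{m}\Z_2[\zeta_3]$ for some $m$. Hence $d_1$ and $d_2$ both have even $2$-adic valuation, which contradicts $d=2$.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $f$ be a smooth projective family of threefolds with $h^{3,0}=h^{2,1}=1$ over a Zariski open subset of $\P^1$. If $R^3f_*\Q$ is symplectically rigid, then one of its local monodromies has infinite order.
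\end{corollary}
\begin{proof}
The local system is irreducible and has $h^{3,0}\ne0$, so it is primitive and polarized by the intersection form. If all local monodromies were finite, it would be a quadratic twist of $\V$ by Theorem~\ref{thm:C}. By Poincar\'e duality, the integral cohomology modulo torsion is an invariant self-dual lattice. Such a lattice stays invariant after a quadratic twist, contrary to Proposition~\ref{prop:lattice}.
\end{proof}

\end{document}
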